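\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of a vanishing order estimate]{A short proof of the sharp vanishing order estimate for some nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35A02, 35B60, 35K05}

\begin{document}

\begin{abstract}
Banerjee and Ghosh proved that a solution of $(\partial_t-\Delta)^su=-Vu$ in $B_5\times(-25,0]$ which is nontrivial at time zero vanishes at the origin, in space-time, to order at most $C(1+\|V\|_{C^1}^{1/2s})$. We give a short proof of their theorem for all $0<s<1$. It consists of a weighted energy inequality, a differential inequality for a quotient of two norms, and an expansion in Hermite and Laguerre polynomials. No Carleman estimate, doubling inequality or blowup argument is needed. The proof also gives a lower bound that holds at every scale and is uniform in the solution.
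\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $0<s<1$, and let $H^s=(\partial_t-\Delta_x)^s$ be the Fourier multiplier on $\R^n_x\times\R_t$ with symbol $(4\pi^2|\xi|^2+2\pi i\sigma)^s$. Its domain $\operatorname{Dom}(H^s)$ consists of those $u\in L^2(\R^{n+1})$ for which $H^su\in L^2(\R^{n+1})$. We study solutions $u\in\operatorname{Dom}(H^s)$ of
\begin{equation}\label{eq}
H^su=-Vu\quad\text{in } B_5\times(-25,0].
\end{equation}
All functions are real valued, and we assume that
\[
\|V\|_1:=\|V\|_\infty+\|\nabla_xV\|_\infty+\|\partial_tV\|_\infty<\infty,
\]
the norms being taken over $B_5\times(-25,0]$.

Write $a=1-2s$ and $X=(x,y)\in\R^n\times\R$. Let $B_r\subset\R^n$ and $\B_r\subset\R^{n+1}$ be the balls of radius $r$ about the origin, and let $\B_r^+=\B_r\cap\{y>0\}$. With $U$ the time-reversed extension of $u$, defined in \eqref{ext} below, put
\[
h=\int_{\B_1^+}U(X,0)^2y^a\,dX,\qquad
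I=\int_{\B_5^+\times[0,25)}U^2y^a\,dX\,dt,\qquad
\Theta=\frac Ih .
\]
The following result is due to Banerjee and Ghosh \cite[Theorem 1.1]{BGh}.

\medskip
\noindent\textbf{Theorem A.}
\emph{There is $M=M(n,s)$ with the following property. If $u\in\operatorname{Dom}(H^s)$ solves \eqref{eq} and $u(\cdot,0)\not\equiv0$ in $B_1$, then for some $\tilde r=\tilde r(u)>0$ and all $0<r\le\tilde r$,}
\[
\int_{B_r\times(-r^2,0]}u^2\,dx\,dt\ge r^{\mathcal N},\qquad
\mathcal N=M\Big(\frac1h+\log(M\Theta)+\|V\|_1^{1/2s}+1\Big).
\]

The proof in \cite{BGh} starts from a Carleman estimate with a specially designed weight. It passes through doubling and two-ball one-cylinder inequalities and a covering argument, and ends with two blowups. These use H\"older estimates for derivatives of $U$, the space-time doubling inequality of \cite{ABDG} and the weak unique continuation theorem of \cite{LLR}, and they give no control of $\tilde r$. This suggests the following question.

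\medskip
\noindent\textbf{Question A.}
\emph{Can Theorem A be proved by energy estimates for weak solutions, with a radius $\tilde r$ controlled by the quantities in its statement?}

\subsection*{Statement of the main result}
The answer is yes.

\begin{theorem}\label{main}
Let $0<s<1$, let $u\in\operatorname{Dom}(H^s)$ solve \eqref{eq}, and suppose that $u(\cdot,0)\not\equiv0$ in $B_1$. Set
\[
\Lambda=1+\|V\|_1^{1/2s}+\log^+\Theta .
\]
There are $M_1=M_1(n,s)$ and $c=c(n,s,\Lambda)>0$ such that
\begin{equation}\label{lower}
\int_{B_r\times(-r^2,0]}u^2\,dx\,dt\ge c\,I\,r^{M_1\Lambda}\qquad\text{for all }0<r\le1.
\end{equation}
Moreover, Theorem A holds with $\tilde r=\min\{1,cI\}$.
\end{theorem}

We recall some background. Donnelly and Fefferman \cite{DF} bounded the vanishing order of a Laplace eigenfunction by a multiple of the square root of its eigenvalue. Bakri \cite{Bk} and Zhu \cite{Zh} obtained the corresponding bound for $C^1$ potentials, and R\"uland \cite{Ru} found the exponent $1/2s$ for the fractional Laplacian. For local parabolic equations, sharp bounds at a fixed time are proved by Carleman estimates in \cite{AB1}; see also \cite{ABG} and, for H\"older potentials, \cite{BG2}. For \eqref{eq}, a bound averaged over a fixed time interval is given in \cite{AB2}.

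A second line of work uses the Gaussian frequency function of Poon \cite{Po}, which was localized by Escauriaza, Fern\'andez and Vessella \cite{EFV}. It was carried over to the extension problem for $H^s$ in \cite{ST,BG}, and to local solutions of \eqref{eq} by Arya, Banerjee, Danielli and Garofalo \cite{ABDG}. Their paper is the closest to ours in method. As is noted in \cite{BGh}, its argument gives a bound that is exponential in $\|V\|_1$.

Self-similar variables and Hermite expansions were applied to unique continuation by Chen \cite{Ch}, and quantitatively by Camliyurt and Kukavica \cite{CK} and by Kukavica and Le \cite{KL}. Two ideas that we use can be found in \cite{KL}. One is to start the frequency at a time comparable to the reciprocal of the expected order. The other is to combine the integrable defect in the monotonicity formula with the discreteness of the spectrum. For the extension problem, the spectrum of the Ornstein--Uhlenbeck operator was used to classify blowups by Audrito and Terracini \cite{AT} and by Felli, Primo and Siclari \cite{FPS}. The latter also work with an abstract evolution equation in a Gaussian space, as we do.

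\subsection{Key ideas in the proof of Theorem \ref{main}}
We fix a large multiple $\lambda$ of $\Lambda$ and work only at times $t\le 1/(5\lambda)$.

\begin{itemize}
\item In self-similar variables, a truncation $w$ of $U$ solves $tw_t=(\mathcal A(t)-\lambda)w+F$. Here $\mathcal A(t)$ is a positive self-adjoint operator that includes the potential, and $F$ is the truncation error. The relative size of the potential is $\|V\|_1(t/\lambda)^s$, which is small on our time interval once $\lambda\gg\|V\|_1^{1/2s}$. This accounts for the sharp exponent. As frequency we take
\[
N=\|w\|^2/(\mathcal A(t)^{-1}w,w).
\]
It has one derivative fewer than Poon's frequency, so it can be differentiated along a weak solution without any regularity theory. The computation, in Theorem \ref{freq}, is a form of the Dirichlet quotient argument for backward uniqueness \cite{AN,BT}. We claim no novelty for the use of a negative norm in such a quotient; compare \cite{Ku}.

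\item A lower bound for the mass of $U(\cdot,t)$ in $\B_2^+$ makes $F$ negligible and provides one time at which $N\le C\lambda$. Such bounds appear in \cite[Lemma 1]{EFV}, \cite[Lemma 3.1]{ABDG} and \cite[Lemma 4.1]{BGh}. We avoid the heat kernel estimates used there by putting an exponential weight in the energy inequality. This device goes back to Gaffney \cite{Ga} and is familiar in control theory; see for instance \cite{Ph}.

\item The defect in the monotonicity of $N$ measures how far $w$ is from being an eigenfunction of the Ornstein--Uhlenbeck operator, and it is integrable for $dt/t$. The eigenfunctions are polynomials with nonzero trace on $\{y=0\}$. Hence the trace of $w$ controls $w$ at most times. This step rests on Lemma \ref{obs}, a resolvent estimate of the kind used in observability (cf.\ \cite{BZ}). It replaces both blowups and the unique continuation results behind them.
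\end{itemize}

Section \ref{s:pre} lists the standard facts that we quote and proves two lemmas that do not involve time. The frequency inequality is derived in Section \ref{s:freq} and integrated in Section \ref{s:quant}. Section \ref{s:proof} completes the proof.

\section{Preliminaries}\label{s:pre}

A constant is \emph{universal} if it depends only on $n$ and $s$, and $C$ denotes such a constant. The positive constants $C_\lambda,c_\lambda$ may also depend on $\lambda$. The operators $\nabla$ and $\dv$ act in $X$, and integrals without a domain are over $\R^{n+1}_+=\{y>0\}$. We put $d=n+1+a$.

\subsection{Quoted facts}
We use three standard results, none of which concerns unique continuation.

\smallskip
\noindent\emph{(a) The extension.} The parabolic version \cite{NS,ST} of the Caffarelli--Silvestre extension \cite{CS} is, after reversing time,
\begin{equation}\label{ext}
U(X,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\tau}\,\big(e^{\tau\Delta}u(\cdot,-t-\tau)\big)(x)\,\frac{d\tau}{\tau^{1+s}} .
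\end{equation}
If $u\in\operatorname{Dom}(H^s)$ solves \eqref{eq}, then $U,\nabla U\in L^2(\B_5^+\times(0,25),y^a\,dX\,dt)$ and $U(x,0,t)=u(x,-t)$. Moreover, $U$ is a weak solution of
\[
y^aU_t+\dv(y^a\nabla U)=0,\qquad \lim_{y\to0}y^aU_y=qU,\qquad
q(x,t):=\frac{2^{a}\,\Gamma(1-s)}{\Gamma(s)}V(x,-t).
\]
This means that, for all $\Phi\in C_0^\infty(\B_5\times(0,25))$,
\begin{equation}\label{weak}
-\iint U\Phi_t\,y^a\,dX\,dt=\iint\nabla U\cdot\nabla\Phi\,y^a\,dX\,dt+\iint_{\{y=0\}}qU\Phi\,dx\,dt .
\end{equation}
See \cite[Section 3 and Corollary 4.6]{BG}. By density, \eqref{weak} also holds for Lipschitz $\Phi$ with compact support.

The function $U$ is smooth for $y>0$. It is continuous up to $\{y=0\}$ for $|x|<5$ and $0\le t<25$, by \cite[Theorem 5.1]{BG}. We need this continuity only to interpret the hypothesis $u(\cdot,0)\not\equiv0$ in $B_1$, which we use in the form $h>0$.

\smallskip
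\noindent\emph{(b) The Lions--Magenes lemma} \cite[Chapter III, Lemma 1.2]{Te}. Let $\mathcal X\subset\mathcal Y=\mathcal Y'\subset\mathcal X'$ be Hilbert spaces with dense continuous inclusions. If $f\in L^2(t_1,t_2;\mathcal X)$ and $f'\in L^2(t_1,t_2;\mathcal X')$, then $f\in C([t_1,t_2];\mathcal Y)$, and $\|f\|_{\mathcal Y}^2$ is absolutely continuous with derivative $2\langle f',f\rangle$.

\smallskip
\noindent\emph{(c) Orthogonal polynomials} \cite[Chapter V]{Sz}. The Hermite polynomials $\mathsf H_j$ solve $f''-2\xi f'+2jf=0$ and form an orthogonal basis of $L^2(\R,e^{-\xi^2}d\xi)$. The Laguerre polynomials $\mathsf L_l^{(-s)}$ solve $\xi f''+(1-s-\xi)f'+lf=0$ and form an orthogonal basis of $L^2((0,\infty),\xi^{-s}e^{-\xi}d\xi)$.

\subsection{Normalization and function spaces}
Multiplying $u$ by a nonzero constant changes neither $\Lambda$ nor the validity of \eqref{lower}. Until the last step of Section \ref{s:proof} we therefore assume that $I=1$. Let
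\[
\lambda=M_0\Lambda,\qquad T=\frac1{5\lambda},\qquad \varepsilon=M_0^{-2s},
\]
where $M_0\ge3$ is a large universal constant, on which we impose finitely many conditions below. Then
\begin{equation}\label{par}
\lambda\ge M_0,\qquad \|V\|_1\le\varepsilon\lambda^{2s},\qquad h=\Theta^{-1}\ge e^{-\lambda/2}.
\end{equation}

Let $d\mu=y^ae^{-|X|^2/4}dX$ on $\R^{n+1}_+$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\mu)$. Let $\Hs$ be the completion of $C_0^\infty(\overline{\R^{n+1}_+})$ for the scalar product
\[
b_0(f,\phi)=(\nabla f,\nabla\phi)+\lambda(f,\phi),\qquad \|f\|_\Hs^2=b_0(f,f).
\]

\subsection{Two lemmas}
The first lemma is a form of the trace inequality of R\"uland that is used in \cite{ABDG,BGh}. It extends by density to the corresponding Sobolev spaces.

\begin{lemma}[Trace inequality]\label{trace}
Let $\omega=1$ or $\omega=e^{-|X|^2/4}$. For $A\ge1$ and $f\in C_0^\infty(\overline{\R^{n+1}_+})$,
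\[
A^s\int_{\{y=0\}}f^2\omega\,dx\le C\int\big(|\nabla f|^2+Af^2\big)\,\omega\,y^a\,dX .
\]
\end{lemma}

\begin{proof}
Let $\ell=A^{-1/2}\le1$. For $0<y<\ell$, the Cauchy--Schwarz inequality gives
\[
f(x,0)^2\le2f(x,y)^2+\frac{\ell^{2s}}{s}\int_0^\ell f_y(x,\xi)^2\xi^a\,d\xi .
\]
Average over $(0,\ell)$ for the measure $y^ady$, whose mass is $\ell^{2-2s}/(2-2s)$. We obtain
\[
f(x,0)^2\le C\ell^{2s}\int_0^\ell\big(f_y^2+\ell^{-2}f^2\big)y^a\,dy .
\]
Now multiply by $\omega(x,0)$, which is at most $e^{1/4}\omega(x,y)$ for $y\le1$, and integrate in $x$.
\end{proof}

The second lemma says that an approximate eigenfunction of $b_0$ is controlled by its trace on $B_1$.

\begin{lemma}[Control by the trace]\label{obs}
Let $0\le N\le\bar N$ and $\delta\ge0$. Suppose that $f\in\Hs$ satisfies
\begin{equation}\label{approx}
|b_0(f,\phi)-N(f,\phi)|\le\delta\|\phi\|_\Hs\qquad\text{for all }\phi\in\Hs .
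\end{equation}
Then
\[
\|f\|_\Hs\le C_*\big(\delta+\|f(\cdot,0)\|_{L^2(B_1)}\big),\qquad C_*=C_*(n,s,\lambda,\bar N).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the eigenfunctions.} Let $L=-\Delta_X-\frac ay\partial_y+\frac12X\cdot\nabla$. By (c), the products
\[
\mathsf H_{\alpha_1}(x_1/2)\cdots\mathsf H_{\alpha_n}(x_n/2)\,\mathsf L_l^{(-s)}(y^2/4),
\]
once normalized, form an orthonormal basis $\{e_j\}$ of $L^2(\mu)$, and $Le_j=\frac12(\deg e_j)e_j$. Since $y^a\partial_ye_j\to0$ as $y\to0$, integration by parts gives
\[
b_0(e_j,\phi)=\nu_j(e_j,\phi)\quad\text{for }\phi\in\Hs,\qquad \nu_j=\lambda+\tfrac12\deg e_j .
\]
In particular, $\{e_j\}$ is also an orthogonal basis of $\Hs$.

Let $\mathcal P_k$ be the finite-dimensional space spanned by the $e_j$ of degree $k$. Given $0\ne p\in\mathcal P_k$, let $y^{2l}P(x)$, with $P\ne0$, be its term of lowest order in $y$. If $l\ge1$, the coefficient of $y^{2l-2}$ in $Lp-\frac k2p$ is $-4l(l-s)P\neq0$, which is impossible. Thus $p(\cdot,0)$ is a nonzero polynomial. It follows that $p\mapsto\|p(\cdot,0)\|_{L^2(B_1)}$ is a norm on $\mathcal P_k$.

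\smallskip
\emph{Step 2: the spectral gap.} Write $f=\sum f_je_j=p+g$, where $p$ contains the terms with $|\nu_j-N|<\frac14$. Let $\sum'$ denote summation over the other indices. For those indices, $\nu_j\le(1+4\bar N)|\nu_j-N|$. The function $\phi=\sum'\operatorname{sgn}(\nu_j-N)f_je_j$ has the same norm in $\Hs$ as $g$, so \eqref{approx} gives
\[
\|g\|_\Hs^2={\sum}'\nu_jf_j^2\le(1+4\bar N){\sum}'|\nu_j-N|f_j^2\le(1+4\bar N)\,\delta\,\|g\|_\Hs .
\]
Hence $\|g\|_\Hs\le(1+4\bar N)\delta$.

Distinct values of $\nu_j$ differ by at least $\frac12$, so $p$ lies in a single $\mathcal P_k$, with $k\le2\bar N$. Equivalence of norms on these finitely many spaces, followed by Lemma \ref{trace}, gives
\[
\|p\|_\Hs\le C'\|p(\cdot,0)\|_{L^2(B_1)}\le C''\big(\|f(\cdot,0)\|_{L^2(B_1)}+\|g\|_\Hs\big),
\]
where $C',C''$ depend only on $n,s,\lambda,\bar N$. The bounds for $p$ and $g$ prove the lemma.
\end{proof}

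\section{The main frequency inequality}\label{s:freq}

\subsection{Self-similar variables}
Fix a radial $\chi\in C_0^\infty(\B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $\B_3$. Put
\[
W=\chi U,\qquad G=2\nabla\chi\cdot\nabla U+U\,y^{-a}\dv(y^a\nabla\chi).
\]
As $\chi$ is radial, $\chi_y/y$ is bounded. Hence
\begin{equation}\label{G}
|G|\le C(|U|+|\nabla U|)\,\mathbf 1_{\B_4\setminus\B_3}.
\end{equation}
Use $\chi\Phi$ in \eqref{weak} and integrate the term $U\nabla\chi\cdot\nabla\Phi\,y^a$ by parts. There is no boundary term, because $y^a\chi_y=O(y^{1+a})$. For $\Phi\in C_0^\infty(\R^{n+1}\times(0,25))$ we get
\begin{equation}\label{weakW}
-\iint W\Phi_t\,y^a\,dX\,dt=\iint(\nabla W\cdot\nabla\Phi+G\Phi)\,y^a\,dX\,dt+\iint_{\{y=0\}}\tilde q\,W\Phi\,dx\,dt .
\end{equation}
Here $\tilde q=\min\{1,(9-2|x|)_+\}\,q$, extended by zero, which agrees with $q$ on the support of $W$. The supremum and the Lipschitz constant of $\tilde q$ on $\R^n\times[0,1]$ are at most $C\|V\|_1$.

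For $0<t\le T$ define
\[
w(X,t)=W(\sqrt t\,X,t),\qquad F(X,t)=t\,G(\sqrt t\,X,t),\qquad m(x,t)=t^s\,\tilde q(\sqrt t\,x,t),
\]
and introduce the symmetric form
\[
b_t(f,\phi)=b_0(f,\phi)+\int_{\{y=0\}}m(x,t)\,f\phi\,e^{-|x|^2/4}dx .
\]
We have $\sqrt t\,|x|\le5$ on the support of $m$. Therefore $|m|+t|m_t|\le C\|V\|_1t^s$. Setting $m(x,0)=0$ and using \eqref{par}, we find
\[
|m(x,\tau)-m(x,t)|\le C\varepsilon\lambda^{s}\,|(\lambda\tau)^s-(\lambda t)^s|\qquad(0\le t,\tau\le T).
\]
If $M_0$ is large, Lemma \ref{trace} with $A=\lambda$ now yields
\begin{equation}\label{var}
|(b_\tau-b_t)(f,\phi)|\le\tfrac12\,|(\lambda\tau)^s-(\lambda t)^s|\,\|f\|_\Hs\|\phi\|_\Hs\qquad(0\le t,\tau\le T).
\end{equation}
Since $\lambda T\le1$ and $\lambda\ge2$, the case $\tau=0$ shows that
\begin{equation}\label{coer}
\|f\|^2\le\tfrac12\|f\|_\Hs^2\le b_t(f,f)\le2\|f\|_\Hs^2 .
\end{equation}

By (a), $w\in L^2_{\rm loc}((0,T];\Hs)$ and $F\in L^2_{\rm loc}((0,T];L^2(\mu))$. We claim that
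\begin{equation}\label{evol}
\langle tw_t,\phi\rangle=b_t(w,\phi)-\lambda(w,\phi)+(F,\phi)\qquad\text{for }\phi\in\Hs .
\end{equation}
It suffices to consider $\phi\in C_0^\infty(\R^{n+1})$. In \eqref{weakW} take $\Phi=\zeta(t)\Psi$, where $\zeta\in C_0^\infty(0,T)$ and
\[
\Psi(X,t)=t^{-d/2}e^{-|X|^2/4t}\,\phi(X/\sqrt t).
\]
Then $\int W\Psi y^a\,dX=(w,\phi)$. By homogeneity $2t\,y^a\Psi_t=-\dv(y^a\Psi X)$, and so
\[
\int W\Psi_t\,y^a\,dX=\frac1{2t}\int(X\cdot\nabla W)\Psi\,y^a\,dX .
\]
This cancels the part of $\int\nabla W\cdot\nabla\Psi\,y^a\,dX$ in which the gradient falls on the Gaussian. After the substitution $X\mapsto\sqrt t\,X$, the remaining terms give \eqref{evol}, because $(n-d)/2=s-1$.

In particular, $w_t\in L^2_{\rm loc}((0,T];\Hs')$. By (b), $w$ is continuous on $(0,T]$ with values in $L^2(\mu)$.

\subsection{The frequency}
By \eqref{coer}, for each $t\in(0,T]$ there is a unique $z(t)\in\Hs$ such that
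\begin{equation}\label{z}
b_t(z,\phi)=(w,\phi)\qquad\text{for all }\phi\in\Hs .
\end{equation}
At times when $w(t)\ne0$ we also have $z(t)\neq0$, and we define
\[
D=\|w\|^2,\qquad J=(w,z)=b_t(z,z),\qquad N=\frac DJ .
\]
Since $J\le\|w\|\|z\|\le\sqrt{DJ}$, we have $N\ge1$. For almost every such time we also define
\[
v=w-Nz,\qquad R=\frac{b_t(v,v)}{D}\ge0,\qquad \eta=s(\lambda t)^s+\frac{\|F\|^2}{D}.
\]

\begin{theorem}\label{freq}
Suppose that $D>0$ on $(0,T]$. Then $D$ and $N$ are locally absolutely continuous on $(0,T]$, and almost everywhere
\begin{align}
\big|\,t(\log D)'-2(N+R-\lambda)\big|&\le1+\eta,\label{logD}\\
t(\log N)'&\ge R-\eta.\label{logN}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{z}, $b_t(v,v)=b_t(w,w)-2ND+N^2J$, that is, $b_t(w,w)=(N+R)D$. Thus (b) and \eqref{evol} give
\begin{equation}\label{dD}
t(\log D)'=2(N+R-\lambda)+\frac{2(F,w)}{D}.
\end{equation}
Since $2|(F,w)|\le D+\|F\|^2$, this proves \eqref{logD}.

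To differentiate $J$, observe that \eqref{z} and the symmetry of the forms give
\[
J(\tau)-J(t)=\big(w(\tau)-w(t),\,z(\tau)+z(t)\big)-(b_\tau-b_t)\big(z(\tau),z(t)\big).
\]
The function $z$ is continuous with values in $\Hs$, by \eqref{var}, \eqref{coer} and the continuity of $w$ in $L^2(\mu)$. The function $w$ is locally absolutely continuous with values in $\Hs'$. In view of \eqref{var}, the identity shows that $J$ is locally absolutely continuous. Dividing by $\tau-t$ and letting $\tau\to t$, we find that almost everywhere
\[
tJ'\le2\langle tw_t,z\rangle+\tfrac s2(\lambda t)^s\|z\|_\Hs^2\le2D-2\lambda J+2(F,z)+s(\lambda t)^sJ .
\]
Here we used \eqref{evol}, \eqref{z} and \eqref{coer}. Divide by $J=D/N$ and subtract the result from \eqref{dD}. This gives
\[
t(\log N)'\ge2R+\frac{2(F,v)}{D}-s(\lambda t)^s .
\]
Finally, $2|(F,v)|\le\|v\|^2+\|F\|^2\le RD+\|F\|^2$ by \eqref{coer}, and \eqref{logN} follows.
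\end{proof}

\section{Quantitative estimates for the extension}\label{s:quant}

\subsection{Nondegeneracy in time}
The next lemma comes from one energy inequality, applied with two different weights.

\begin{lemma}\label{energy}
If $M_0$ is large, then for $0\le t\le T$,
\begin{equation}\label{up}
\int_{\B_4^+}U(X,t)^2y^a\,dX+\int_t^1\!\!\int_{\B_4^+}|\nabla U|^2y^a\,dX\,d\tau\le2\lambda^2
\end{equation}
and
\begin{equation}\label{down}
\int_{\B_2^+}U(X,t)^2y^a\,dX\ge e^{-4\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(X)$ be Lipschitz with compact support in $\B_5$, and put $E(t)=\int\psi^2U^2y^a\,dX$. By \eqref{weak} and Lemma \ref{trace}, we may apply (b) to $\psi U$ with $\mathcal X=H^1(\R^{n+1}_+,y^adX)$ and $\mathcal Y=L^2(\R^{n+1}_+,y^adX)$. Hence $E$ is absolutely continuous on $[0,2]$, and
\[
E'=2\int\nabla U\cdot\nabla(\psi^2U)\,y^a\,dX+2\int_{\{y=0\}}q\,(\psi U)^2\,dx .
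\]
In the first term, $\nabla U\cdot\nabla(\psi^2U)=|\nabla(\psi U)|^2-|\nabla\psi|^2U^2$. In the second, we use $|q|\le C\varepsilon\lambda^{2s}$ and Lemma \ref{trace} with $A=\lambda^2$. For large $M_0$ we obtain
\begin{equation}\label{en}
E'\ge\int|\nabla(\psi U)|^2y^a\,dX-\int\big(2|\nabla\psi|^2+\lambda^2\psi^2\big)U^2y^a\,dX .
\end{equation}

First take $\psi=\min\{1,(9-2|X|)_+\}$. Since $I=1$, there is $t_*\in(1,2)$ with $E(t_*)\le1$. Integrating \eqref{en} over $(t,t_*)$ shows that the left side of \eqref{up} is at most $1+8+\lambda^2\le2\lambda^2$.

Next take $\psi=(e^{\lambda(2-|X|)}-1)_+$. Then $|\nabla\psi|=\lambda(\psi+1)\mathbf 1_{\B_2}$, so \eqref{en} gives
\[
E'\ge-5\lambda^2E-4\lambda^2\int_{\B_2^+}U^2y^a\,dX .
\]
We have $E(0)\ge(e^\lambda-1)^2h$, $5\lambda^2T=\lambda$ and $I=1$. Gronwall's inequality and \eqref{par} therefore give, for $t\le T$ and large $M_0$,
\[
E(t)\ge e^{-\lambda}E(0)-4\lambda^2\ge e^{-3\lambda/2}(e^\lambda-1)^2-4\lambda^2\ge1 .
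\]
Since $\psi^2\le e^{4\lambda}\mathbf 1_{\B_2}$, this proves \eqref{down}.
\end{proof}

\subsection{Bounds for the frequency and the Gaussian norm}

\begin{proposition}\label{bounds}
Let $T_0=T/e$. If $M_0$ is large, then $D>0$ on $(0,T]$, and for $0<t\le T_0$,
\[
N(t)\le120\lambda,\qquad \int_0^{T_0}R\,\frac{d\tau}{\tau}\le\log(120\lambda),\qquad D(t)\ge c_\lambda\,t^{240\lambda}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the error term.} In the original variables,
\[
t^{d/2}D(t)=\int\chi^2U^2e^{-|X|^2/4t}y^a\,dX .
\]
The Gaussian is at least $e^{-1/t}$ on $\B_2$, and $4\lambda\le1/t$ for $t\le T$. Hence Lemma \ref{energy} gives
\begin{equation}\label{Dbd}
e^{-2/t}\le t^{d/2}D(t)\le2\lambda^2\qquad(0<t\le T).
\end{equation}
In particular, Theorem \ref{freq} applies. On the support of $G$ the Gaussian is at most $e^{-9/(4t)}$. Therefore
\[
\frac{\|F\|^2}{D}\le t^2e^{-1/(4t)}\int G^2y^a\,dX .
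\]
Using \eqref{G}, \eqref{up} and $I=1$, we conclude that for large $M_0$,
\begin{equation}\label{eta}
\int_0^T\eta\,\frac{dt}{t}\le(\lambda T)^s+C\lambda^2e^{-5\lambda/4}\le2 .
\end{equation}

\smallskip
\emph{Step 2: one good time.} The interval $[T_0,T]$ has measure one for $dt/t$. Let $t_0$ be a point of this interval at which $N$ is smallest. Integrate \eqref{logD} over $[T_0,T]$, and use $R\ge0$, \eqref{eta} and \eqref{Dbd}. For large $M_0$ we get
\[
2N(t_0)\le2\lambda+3+\log\frac{D(T)}{D(T_0)}\le2\lambda+3+\log(2\lambda^2)+10e\lambda\le30\lambda .
\]
This is the last condition on $M_0$, which is now fixed.

\smallskip
\emph{Step 3: all smaller times.} For $0<t\le T_0$, integrating \eqref{logN} over $(t,t_0)$ gives
\[
\log N(t)+\int_t^{t_0}R\,\frac{d\tau}{\tau}\le\log(15\lambda)+2\le\log(120\lambda).
\]
Both terms on the left are nonnegative, so the first two assertions follow. By \eqref{logD}, we then have $t(\log D)'\le240\lambda+2R+\eta$ on $(0,T_0]$. Integrating once more,
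\[
D(t)\ge e^{-2}(120\lambda)^{-2}\,D(T_0)\,(t/T_0)^{240\lambda}.
\]
Since \eqref{Dbd} bounds $D(T_0)$ from below in terms of $\lambda$, the third assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: passage to the trace.} Put
\[
S(t)=\int_{B_1}w(x,0,t)^2\,dx=t^{-n/2}\int_{B_{\sqrt t}}u(x,-t)^2\,dx .
\]
For almost every $t\le T_0$ and all $\phi\in\Hs$, \eqref{z} gives
\[
b_0(w,\phi)-N(w,\phi)=b_t(v,\phi)-(b_t-b_0)(w,\phi).
\]
By the Cauchy--Schwarz inequality for $b_t$, together with \eqref{coer} and \eqref{var}, the function $f=w(t)$ satisfies \eqref{approx} with
\[
\delta=2\sqrt{RD}+(\lambda t)^s\|w\|_\Hs .
\]
By Proposition \ref{bounds} we may apply Lemma \ref{obs} with $\bar N=120\lambda$. This yields
\[
\|w\|_\Hs\le C_\lambda\big(\sqrt{RD}+\sqrt S+(\lambda t)^s\|w\|_\Hs\big).
\]
Choose $T_1=T_1(n,s,\lambda)\in(0,T_0]$ such that $C_\lambda(\lambda T_1)^s\le\frac12$. For $t\le T_1$ the last term can be absorbed in the left side. Since $D\le\|w\|_\Hs^2$, there is $\gamma=\gamma(n,s,\lambda)>0$ such that
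\begin{equation}\label{key}
\frac{S(t)}{D(t)}+R(t)\ge\gamma\qquad\text{for almost every }t\in(0,T_1].
\end{equation}

\smallskip
\emph{Step 2: proof of \eqref{lower}.} Define $\theta\in(0,1)$ by $\gamma\log(1/\theta)=1+\log(120\lambda)$. Given $0<r\le1$, let $\tau=T_1r^2$. By \eqref{key} and the bound for $\int R\,dt/t$ in Proposition \ref{bounds},
\[
\int_{\theta\tau}^{\tau}\frac SD\,\frac{dt}{t}\ge\gamma\log\frac1\theta-\log(120\lambda)=1 .
\]
Since $\tau<r^2$, the lower bound for $D$ in the same proposition gives
\[
\int_{B_r\times(-r^2,0]}u^2\,dx\,dt\ge\int_{\theta\tau}^{\tau}t^{\frac n2+1}D\;\frac SD\,\frac{dt}{t}
\ge c_\lambda\,(\theta T_1r^2)^{\frac n2+1+240\lambda}.
\]
As $\lambda=M_0\Lambda$ and $\Lambda\ge1$, this proves \eqref{lower} with $M_1=n+2+480M_0$ when $I=1$. The general case follows by homogeneity.

\smallskip
\emph{Step 3: proof of Theorem A.} At $t=0$, estimate \eqref{up} gives $\Theta^{-1}\le2M_0^2\Lambda^2$. This inequality does not depend on the normalization of $u$, which we now drop. Let
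\[
M=\max\{32M_0^2,\ 2M_1+2\}.
\]
Then $M\Theta\ge(4/\Lambda)^2\ge e^{-\Lambda/2}$, and also $M\Theta\ge\Theta$. Hence $\log(M\Theta)\ge\log^+\Theta-\Lambda/2$, and so
\[
\mathcal N\ge M\big(\log(M\Theta)+\|V\|_1^{1/2s}+1\big)\ge\tfrac12M\Lambda\ge M_1\Lambda+1 .
\]
For $0<r\le\min\{1,cI\}$, we conclude from \eqref{lower} that
\[
\int_{B_r\times(-r^2,0]}u^2\,dx\,dt\ge cI\,r^{M_1\Lambda}\ge r^{M_1\Lambda+1}\ge r^{\mathcal N}.\qedhere
\]
\end{proof}

\end{document}
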